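# A Short Proof of Selective Disclosure in Overlapping Generations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Antić and Pei (2026) study a sequence of agents who pass verifiable signals to their successors in order to make them optimistic. They show that when messages are rarely lost, only the most favorable signal is disclosed in any strict equilibrium with monotone beliefs or threshold strategies. We give a short proof that handles both refinements at once, by applying one balance equation to a pool of histories. The proof also delivers the exact cutoff on the probability that messages arrive.

## 1 Introduction

Much of what people know about the returns to effort reaches them through earlier generations, who have their own views about how hard the young should work (Doepke and Zilibotti, 2017). Even if evidence cannot be invented, each generation decides which parts of it to repeat.

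Antić and Pei (2026) model this process as an overlapping generations game. Each agent inherits some signals about a binary state, draws one more, and passes a subset to a successor whom he wants to make optimistic. With some probability the message is lost. Their main theorem concerns strict equilibria in which either beliefs are monotone or strategies have a threshold form. It says that if losses are rare enough, nothing but the most favorable signal is ever disclosed.

This paper gives a simpler proof of that theorem. The original proof singles out one history through a nested sequence of minimizations, and shows that it can be entered from only one other history. That step takes a separate three-case lemma for each refinement. We avoid it by working with a set of histories.

The idea is as follows. Among the equilibrium histories that contain some lesser signal, pool those with the fewest copies of the best signal, say $m$. The pool can be entered only from the history that consists of $m$ best signals and nothing else. Play leaves the pool exactly when another best signal arrives or a message is lost, so movements inside it never need to be tracked. Relative to the history from which it is entered, the pool reveals one lesser signal and one further spell without a best signal. When losses are rare, the spell is more damaging than any lesser signal is helpful. Hence agents would not choose to enter the pool.

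Theorem 1 is the result of Antić and Pei with an explicit cutoff. Theorem 2 is a by-product: it determines, for every loss probability, which signals can be disclosed under either refinement. We also show by example that strictness cannot be dropped.

Our argument owes several ingredients to Antić and Pei (2026). These are the use of an extremal counterexample, the comparison of steady state probabilities across states, the two elementary properties that open Section 4, and the interpretation of an extra spell as bad news. Our contribution is the choice of the pool. Balancing the flows into and out of a set is a standard Markov chain technique (Kelly, 1979). The fact that a pool's posterior lies between those of its members is familiar from evidence games (Hart, Kremer, and Perry, 2017). All comparisons and numbered references below concern the February 2026 version of Antić and Pei. A revision dated August 2026, of which we have seen only the abstract, lets private signals arrive at random. Section 5.2 extends our proof in that direction.

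More broadly, the model descends from Dye (1985), where the receiver does not know whether the sender has evidence. Shin (2003) and Dziuda (2011) allow the sender to hold an unknown number of binary signals. The two refinements have analogs in Guttman, Kremer, and Skrzypacz (2014), and the steady state solution concept adapts that of Clark, Fudenberg, and Wolitzky (2021). No result from these papers is needed below.

## 2 Baseline Model

We use the model of Antić and Pei (2026). A fixed state $\theta\in\{\underline\theta,\overline\theta\}$ equals $\overline\theta$ with prior probability $\pi_0\in(0,1)$. Each agent $t\in\mathbb Z$ draws a private signal from $S=\{s_1,\dots,s_l\}$, where $l\ge2$. Given $\theta$, draws are independent and equal $s_i$ with probability $f_{\theta,i}>0$. We write $\overline f_i$ and $\underline f_i$ for these probabilities in the two states, and $\mathbf f$ for the whole signal structure. The likelihood ratios $L_i\equiv\overline f_i/\underline f_i$ satisfy
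$$L_1>L_2>\dots>L_l .$$

A collection of signals is a vector $\mathbf h\in H\equiv\mathbb N^l$, where $h_i\ge 0$ counts the copies of $s_i$. Its *length* is $\sum_i h_i$. Let $\mathbf 1_i$ be the $i$th unit vector, and write $\mathbf h'<\mathbf h$ if $\mathbf h'\le\mathbf h$ coordinatewise and $\mathbf h'\ne\mathbf h$.

An agent with *history* $\mathbf h$ and private signal $s_i$ takes an action in $\mathbb R$ and discloses a vector $\sigma_D(\mathbf h,s_i)\le\mathbf h+\mathbf 1_i$. With probability $\delta\in(0,1)$, independently of everything else, this vector becomes his successor's history. Otherwise the successor's history is $\mathbf 0$. Agents observe only their own history and private signal.

Agent $t$ receives $u(\theta,a^t)+v(\theta,a^{t+1})$. The function $v$ is strictly increasing in $a^{t+1}$. The function $u$ is strictly concave in $a^t$, and the unique action that maximizes its expectation is strictly increasing in the probability assigned to $\overline\theta$.

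An *equilibrium* consists of a pure strategy used by all agents, a distribution $\mu_\theta\in\Delta(H)$ for each state (also written $\underline\mu$ and $\overline\mu$), and a belief map $\pi:H\to[0,1]$. Here $\pi(\mathbf h)$ is the probability assigned to $\overline\theta$ at history $\mathbf h$ before the private signal is seen. There are three requirements. First, each $\mu_\theta$ is a steady state:
$$\mu_\theta(\mathbf h)=(1-\delta)\,\mathbb 1\{\mathbf h=\mathbf 0\}+\delta\sum_{\mathbf g\in H}\sum_{i=1}^l\mu_\theta(\mathbf g)\,f_{\theta,i}\,\mathbb 1\{\sigma_D(\mathbf g,s_i)=\mathbf h\}.\tag{2.1}$$
Second, $\pi$ obeys Bayes' rule at every *on-path* history, meaning one with positive probability in at least one state. Third, the strategy is optimal given $\pi$. The equilibrium is *strict* if the strategy is strictly optimal at every history-signal pair.

Whatever his private signal, the successor's posterior, and hence his action, is strictly increasing in the value of $\pi$ at his history. Senders therefore rank disclosures by $\pi$. In a strict equilibrium, $\sigma_D(\mathbf h,s_i)$ is the unique maximizer of $\pi$ among the vectors weakly below $\mathbf h+\mathbf 1_i$.

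## 3 Main Results

The two refinements are as follows. Let $\mathbf h[j]$ be the vector obtained from $\mathbf h$ by setting all entries after the $j$th to zero.

**Monotone Belief.** *The map $\pi$ is monotone if $\pi(\mathbf h)>\pi(\mathbf h')$ whenever $\mathbf h$ and $\mathbf h'$ are distinct, have equal length, and satisfy $\sum_{i\le r}h_i\ge\sum_{i\le r}h_i'$ for all $r<l$.*

**Threshold Strategy.** *A strategy is a threshold strategy if, for each pair $(\mathbf h,s_i)$, there is $j\in\{0,\dots,l\}$ with $\sigma_D(\mathbf h,s_i)=(\mathbf h+\mathbf 1_i)[j]$. The index $j$ may depend on the pair.*

An equilibrium is *monotone* if its belief map is monotone, and it is a *threshold equilibrium* if its strategy is a threshold strategy. If $L_2>1$, define
$$\delta^*\equiv\frac{L_2-1}{L_2-1+\underline f_1(L_1-L_2)}\in(0,1).$$
If $L_2\le1$, let $\delta^*$ be any number in $(0,1)$.

**Theorem 1.** *Fix $(u,v,\mathbf f,\pi_0)$ and let $\delta\ge\delta^*$.*

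1. *In every strict monotone equilibrium, none of $s_2,\dots,s_l$ is disclosed at an on-path history.*
2. *The same holds in every strict threshold equilibrium.*

This contains Theorem 1 of Antić and Pei (2026), which asserts that some such $\delta^*$ exists. The proof is in Section 4. The same argument applies to each signal separately and shows that the cutoff cannot be improved.

**Theorem 2.** *Fix $(u,v,\mathbf f,\pi_0)$, $\delta\in(0,1)$, and $n\in\{2,\dots,l\}$. There is a strict monotone equilibrium in which $s_n$ is disclosed at an on-path history if and only if*
$$(1-\delta)(L_n-1)>\delta\sum_{i<n}\underline f_i\,(L_i-L_n).\tag{3.1}$$
*The same condition is necessary and sufficient for strict threshold equilibria.*

The proof is in Appendix A.1. For $L_n>1$, condition (3.1) says that $\delta<\delta_n$, where $\delta_n$ is the cutoff that Antić and Pei (2026, Theorem 2) obtain for equilibria with a constant threshold. Their cutoffs thus govern all strict equilibria under either refinement.

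## 4 Proof of Theorem 1

Fix a strict equilibrium that satisfies either refinement. Call a vector *diluted* if it contains a signal other than $s_1$. By (2.1), anything disclosed at an on-path history is itself on path, so it suffices to show that no on-path history is diluted. We use two properties.

**Priority Property.** *An agent who discloses a diluted vector conceals no $s_1$.*

Under a threshold strategy, this holds by definition. Under monotone beliefs, an agent who disclosed a lesser signal while concealing an $s_1$ would strictly raise $\pi$ by exchanging the two.

**Subset Property.** *If $\mathbf h$ is on path and $\mathbf h'<\mathbf h$, then $\pi(\mathbf h')<\pi(\mathbf h)$.*

Indeed, $\mathbf h\neq\mathbf 0$, so by (2.1) some agent discloses $\mathbf h$. He could have disclosed $\mathbf h'$ instead, and the equilibrium is strict.

Suppose now that some on-path history is diluted. Let $m$ be the smallest number of copies of $s_1$ in such a history, and set
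$$B\equiv\{\mathbf h:\mathbf h\text{ is on path and diluted, and }h_1=m\},\qquad \mathbf z\equiv m\mathbf 1_1 .$$
Every $\mathbf h\in B$ satisfies $\mathbf z<\mathbf h$. Let $E\equiv\{i\ge2:\sigma_D(\mathbf z,s_i)\in B\}$ and $f_{\theta,E}\equiv\sum_{i\in E}f_{\theta,i}$.

**Flows into the pool.** For every on-path $\mathbf g$,
$$\sigma_D(\mathbf g,s_i)\in B\iff(\mathbf g\in B\text{ and }i\ge2)\ \text{ or }\ (\mathbf g=\mathbf z\text{ and }i\in E).\tag{4.1}$$

Suppose the left side holds. By the priority property, the agent has exactly $m$ copies of $s_1$. If $i=1$, then $\mathbf g$ is diluted and has $m-1$ copies, contrary to the choice of $m$. Hence $i\ge2$ and $g_1=m$, which gives the right side.

For the converse, the case $\mathbf g=\mathbf z$ is the definition of $E$, so let $\mathbf g\in B$ and $i\ge2$. Every undiluted vector available to the agent lies strictly below $\mathbf g$, and is therefore worse than disclosing $\mathbf g$ by the subset property. So he discloses a diluted vector. It contains all $m$ copies of $s_1$ by the priority property, and hence belongs to $B$.

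**The balance equation.** Sum (2.1) over $B$, using (4.1) and $\mathbf 0\notin B$. This gives
$$\mu_\theta(B)=\delta(1-f_{\theta,1})\,\mu_\theta(B)+\delta f_{\theta,E}\,\mu_\theta(\mathbf z),$$
that is,
$$\mu_\theta(B)=\mu_\theta(\mathbf z)\cdot\frac{\delta f_{\theta,E}}{1-\delta+\delta f_{\theta,1}}.\tag{4.2}$$
Since $B$ has positive probability, $\mathbf z$ is on path and $E$ is nonempty.

By the subset property, $\pi(\mathbf h)>\pi(\mathbf z)$ for each $\mathbf h\in B$. By Bayes' rule, this means $\overline\mu(\mathbf h)\,\underline\mu(\mathbf z)>\underline\mu(\mathbf h)\,\overline\mu(\mathbf z)$. Summing over $B$ and substituting (4.2), we obtain
$$1<\frac{\overline f_E}{\underline f_E}\cdot\frac{1-\delta+\delta\underline f_1}{1-\delta+\delta\overline f_1}\le L_2\cdot\frac{1-\delta+\delta\underline f_1}{1-\delta+\delta\overline f_1},\tag{4.3}$$
where the second inequality holds because $1\notin E$. Rearranging gives $(1-\delta)(L_2-1)>\delta\underline f_1(L_1-L_2)$. This is impossible if $L_2\le1$, and otherwise says that $\delta<\delta^*$. Either way we have a contradiction. ∎

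## 5 Discussion

### 5.1 Comparison to the original proof

Antić and Pei (2026, Section 4) begin with three properties of play: gradualism, an improvement principle, and no turning back. They take the worst signal $s_j$ that is ever disclosed, and minimize $j-1$ partial sums in turn to select one history containing it. Their Lemmas 2 and 3, proved in their Appendices A.4 and A.5, identify the predecessors of that history under the two refinements. The monotone case requires tracing play back to the last lost message. They then determine which signals move play away from the selected history and compute its probability, again once for each refinement.

The proof above makes one minimization and considers only one-period transitions. It never distinguishes among $s_2,\dots,s_l$, except to bound their likelihood ratios by $L_2$. An agent in $B$ who draws a lesser signal may add it, ignore it, or exchange it for other lesser signals, and (4.2) is the same in every case. The refinements enter only through the priority property, so Theorem 1 holds for every strict equilibrium with that property.

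The mechanism is still the one Antić and Pei describe. On the right of (4.3), $L_2$ bounds the benefit of showing a lesser signal. The fraction is the likelihood ratio of one more spell without $s_1$, and it tends to $1/L_1$ as $\delta\to1$.

### 5.2 Extensions to disclosure constraints and random signal arrival

Suppose first that at most $N$ signals can be disclosed, as in Antić and Pei (2026, Section 5.2). Section 4 uses only three deviations: exchanging one signal for another, dropping signals, and repeating an on-path history. All three respect the cap, so the proof applies unchanged, with the same $\delta^*$.

Suppose instead that each agent draws a private signal only with probability $\alpha\in(0,1]$, independently of everything else. An agent without one chooses a subset of his history, and strictness and the threshold requirement apply to him as well. By the subset property, he repeats any on-path history. Equation (4.2) therefore holds with $\alpha f_{\theta,i}$ in place of each $f_{\theta,i}$. It follows that only $s_1$ is disclosed on path whenever
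$$(1-\delta)(L_2-1)\le\alpha\delta\,\underline f_1(L_1-L_2).$$

### 5.3 The role of strictness

Strictness enters only through the subset property, which keeps agents from abandoning the pool. Antić and Pei (2026, Section 6) ask whether their theorem extends to pure-strategy equilibria that are not strict. Without a further assumption on signals, it does not.

**Proposition 1.** *Let $l=3$ and $L_2=1$. For every $\delta\in(0,1)$, there is an equilibrium that satisfies both refinements and in which $s_2$ is disclosed at an on-path history.*

The proof is in Appendix A.2.

## 6 Conclusion

The selective disclosure theorem of Antić and Pei follows from one balance equation, once the diluted histories with the fewest best signals are treated as a single event. The same equation gives the exact range of $\delta$ in which each lesser signal can be disclosed.

Our example on strictness relies on an uninformative signal. We do not know whether the theorem extends to non-strict pure-strategy equilibria for generic signal structures.

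## A Omitted Proofs

Both constructions below use belief maps of the form
$$\frac{\pi(\mathbf h)}{1-\pi(\mathbf h)}=\frac{\pi_0}{1-\pi_0}\cdot\frac1x\prod_{i=1}^l w_i^{h_i},\qquad x>0,\quad w_1>\dots>w_l>0.\tag{A.1}$$
Every such map is monotone. Indeed, if $\mathbf h$ and $\mathbf h'$ have equal length, summation by parts gives
$$\sum_{i=1}^l(h_i-h_i')\log w_i=\sum_{r<l}\Big(\sum_{i\le r}(h_i-h_i')\Big)\log\frac{w_r}{w_{r+1}} .$$
Under (A.1), a disclosure is optimal exactly when it contains every available signal with $w_i>1$ and no signal with $w_i<1$. In both constructions, each agent takes the unique action that is optimal at his posterior.

### A.1 Proof of Theorem 2

**Necessity.** Now call a vector diluted if it contains one of $s_n,\dots,s_l$. The argument for the priority property shows that an agent who discloses a diluted vector conceals none of $s_1,\dots,s_{n-1}$. If $s_n$ is disclosed on path, choose an on-path diluted history $\mathbf h$ that minimizes $h_1+\dots+h_{n-1}$. Let $\mathbf z\equiv\mathbf h[n-1]$, let $B$ be the set of on-path diluted $\mathbf g$ with $\mathbf g[n-1]=\mathbf z$, and let $E\equiv\{i\ge n:\sigma_D(\mathbf z,s_i)\in B\}$.

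Then (4.1) holds with $i\ge n$ in place of $i\ge2$. In one direction, disclosing an element of $B$ at $(\mathbf g,s_i)$ requires $(\mathbf g+\mathbf 1_i)[n-1]=\mathbf z$, and $i<n$ would contradict minimality. In the other, if $\mathbf g\in B$ and $i\ge n$, then every available undiluted vector is strictly below $\mathbf g$ and so is not chosen.

Hence (4.2) holds with $\sum_{i<n}f_{\theta,i}$ in place of $f_{\theta,1}$. Since $\overline f_E/\underline f_E\le L_n$, the argument for (4.3) gives
$$1-\delta+\delta\sum_{i<n}\overline f_i<L_n\Big(1-\delta+\delta\sum_{i<n}\underline f_i\Big),$$
which is (3.1).

**Sufficiency.** We use the constant-threshold strategies of Antić and Pei (2026) and supply monotone beliefs. The function
$$\varphi(y)\equiv(1-\delta)(y-1)-\delta\sum_{i=1}^l\underline f_i\max\{L_i-y,0\}$$
is continuous. We have $\varphi(1)<0$ because $L_1>1$, and (3.1) says that $\varphi(L_n)>0$. So $\varphi$ has a root $x\in(1,L_n)$. Let $k\ge n$ be the number of signals with $L_i>x$, and let $D_\theta\equiv1-\delta+\delta\sum_{i\le k}f_{\theta,i}$. The equation $\varphi(x)=0$ says that $x=D_{\overline\theta}/D_{\underline\theta}$.

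Let agents always disclose $(\mathbf h+\mathbf 1_i)[k]$. Substitution into (2.1) shows that a steady state is given by
$$\mu_\theta(\mathbf h)=\frac{1-\delta}{D_\theta}\cdot\frac{(h_1+\dots+h_k)!}{h_1!\cdots h_k!}\prod_{i\le k}\Big(\frac{\delta f_{\theta,i}}{D_\theta}\Big)^{h_i}\quad\text{if }\mathbf h=\mathbf h[k],\tag{A.2}$$
and $\mu_\theta(\mathbf h)=0$ otherwise.

Define $\pi$ by (A.1), with $w_i=L_i/x$ for $i\le k$ and $w_i=L_i/(2x)$ for $i>k$. By (A.2), this map obeys Bayes' rule on path. The weights are strictly decreasing, exceed one for $i\le k$, and are below one for $i>k$. The equilibrium is therefore strict and satisfies both refinements. It discloses $s_n$ on path because $n\le k$. ∎

### A.2 Proof of Proposition 1

Let $\sigma_D(\mathbf 0,s_2)=\mathbf 1_2$, and let $\sigma_D(\mathbf h,s_i)=(\mathbf h+\mathbf 1_i)[1]$ at every other pair. This is a threshold strategy. Set $D_\theta\equiv1-\delta+\delta f_{\theta,1}$ and $x\equiv D_{\overline\theta}/D_{\underline\theta}$, so that $1<x<L_1$. Define $\pi$ by (A.1) with $(w_1,w_2,w_3)=(L_1/x,\,1,\,L_3)$. These beliefs are monotone, and the strategy is optimal because it discloses every $s_1$ and no $s_3$.

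It remains to check Bayes' rule. The on-path histories are $\mathbf 1_2$ and $m\mathbf 1_1$ for $m\ge0$. Every $s_1$ is passed on, so the event $\{h_1=m\}$ has steady state probability
$$\frac{1-\delta}{D_\theta}\Big(\frac{\delta f_{\theta,1}}{D_\theta}\Big)^m$$
and likelihood ratio $x^{-1}(L_1/x)^m$. For $m\ge1$, the only on-path history in this event is $m\mathbf 1_1$. For $m=0$, there are two, $\mathbf 0$ and $\mathbf 1_2$, and $\mu_\theta(\mathbf 1_2)=\delta f_{\theta,2}\,\mu_\theta(\mathbf 0)$. Since $\overline f_2=\underline f_2$, both have likelihood ratio $x^{-1}$, as (A.1) requires. ∎
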